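\documentclass[reqno, 10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\CH}{{\rm CH}}
\newcommand{\pr}{{\rm pr}}

\begin{document}

\title{The Faber--Pandharipande cycle and a chain of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Griffiths, and Yin in arbitrary characteristic, proved that $K \times K - (2g - 2)K_{\Delta}$ has infinite order in $\CH^2(C \times C)$ when $C$ is the generic curve of genus $g \geq 4$. We reprove this, together with Yin's stronger statement on the Jacobian, by specializing to a single chain of elliptic curves. The proof uses no cohomology theory: it comes down to counting nodes and computing one self-intersection number.
\end{abstract}
\maketitle

\section*{\bf Introduction}

\noindent Let $C$ be a smooth projective curve of genus $g$ with canonical class $K$, and write $K_{\Delta}$ for the push-forward of $K$ along the diagonal. The Faber--Pandharipande cycle is
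\begin{equation*}
Z := K \times K - (2g - 2)K_{\Delta} \in \CH^2(C \times C).
\end{equation*}
It vanishes for $g \leq 3$, and in every genus its degree and its Albanese image are zero. Green and Griffiths \cite{GG03} showed that it is nevertheless non-torsion for the generic complex curve of genus at least $4$. Yin \cite{Yin13} extended this to all characteristics, deducing it from a theorem on Polishchuk's classes $q_1, q_2$ on the Jacobian $J$ (recalled in Section~\ref{defq}). The purpose of this note is to give a short proof of both results.

\medskip
\noindent {\it Theorem.} --- Let $(C, x_0)$ be the generic pointed curve of genus $g \geq 4$ over any field. Then $q_1^2$ and $q_2$ are linearly independent in $\CH^2(J)_{\mathbb{Q}}$, and $Z \neq 0$ in $\CH^2(C \times C)_{\mathbb{Q}}$.
\medskip

The proof in \cite{GG03} computes an infinitesimal invariant, and such invariants are also the tool in Verni's recent study of genus $4$ \cite{Ver26}. The proof closest to ours is Yin's. It decomposes the $\ell$-adic cohomology of the universal Jacobian, passes to the boundary of the moduli space by a lemma of Fakhruddin \cite{Fak96}, and computes K\"unneth components of Fourier transforms over two families of reducible curves. Drakengren \cite{Dra26} has extended that method to $0$-cycles on $C^n$. Our argument has two steps.

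\medskip
\noindent {\it Step 1: two $0$-cycles.} --- Write $K = [x_1] + \dots + [x_{2g - 2}]$ and $a_j = [x_j] - [x_0]$. Everything follows from the linear independence of $A = (\sum a_j) \times (\sum a_j)$ and $B = \sum a_j \times a_j$ on $C \times C$.

\medskip
\noindent {\it Step 2: one test curve.} --- We let $C$ specialize to a chain of $g$ elliptic curves, where $K$ becomes twice the sum of the nodes. Projecting to a product of two links sends $A$ and $B$ to integer multiples of one cycle $\tau$, and the integers are found by counting nodes. Finally $\tau \neq 0$, because otherwise a class of self-intersection $4$ would have self-intersection $0$.

\medskip
\noindent {\it Note on the method.} --- The saving comes from specializing the cycles themselves instead of their cohomology classes. A $0$-cycle specializes point by point, even when the limit $X \times X$ is singular, and it can then be pushed forward to any component. Thus no family of Jacobians is needed. A reader interested only in $Z$ can skip Sections~\ref{defq} and~\ref{pullback}.

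\medskip
\noindent {\it Notation and conventions.} --- Chow groups have $\mathbb{Q}$-coefficients. For a smooth variety $Y$, the map $\CH^2(Y) \to \CH^2(Y_L)$ is injective for every extension $L$ of the ground field (\cite{Blo10}, Appendix to Lecture~1). So all our statements are insensitive to field extensions, and we take the base field $k$ to be algebraically closed. The stack $\overline{\mathscr{M}}_{g, 1}$ of stable pointed curves over $k$ is a smooth irreducible Deligne--Mumford stack, in which the smooth curves are dense (\cite{DM69}, \cite{Knu83}). The {\it generic pointed curve} is the generic fiber of the family over any irreducible \'etale chart; up to field extension it does not depend on the chart.

\medskip
\noindent {\it Credits.} --- From \cite{Yin13}, which builds on \cite{Fak96}, we take the idea of testing on curves of compact type with moving nodes, and that of choosing components with no homomorphisms between their Jacobians. The formulas of Proposition~\ref{pullback} are also found there; we derive them anew. Chains of elliptic curves are familiar from the theory of limit linear series. Lemma~\ref{tau} is a special case of theorems of Mumford \cite{Mum68} and Bloch \cite{Blo10}. Its proof below begins as in \cite{Blo10} and \cite{BS83}, but an intersection number replaces the usual action on cohomology.

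\medskip
\section{\bf Two zero-cycles and the Jacobian}
\medskip

\subsection{\texorpdfstring{\!\!}{}} \label{defAB} Let $X$ be a stable or smooth curve of genus $g \geq 2$ over a field, with a rational point $x_0$. Put $d := 2g - 2$ and $K := c_1(\omega_X) \cap [X] \in \CH_0(X)$. Exterior products and proper push-forwards require no smoothness (\cite{Ful98}, 1.4 and 1.10), so we can define two classes in $\CH_0(X \times X)$ by
\begin{align*}
A & := K \times K - d\big(K \times [x_0] + [x_0] \times K\big) + d^2[x_0] \times [x_0], \\
B & := K_{\Delta} - \big(K \times [x_0] + [x_0] \times K\big) + d[x_0] \times [x_0].
\end{align*}
For $X$ smooth we have
\begin{equation} \label{ZAB}
Z = A - dB.
\end{equation}
Suppose that $K = [x_1] + \dots + [x_d]$ for some rational points $x_j$, not necessarily distinct, and set $a_j := [x_j] - [x_0]$. Expanding the products shows that
\begin{equation} \label{sums}
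A = \Big(\sum_{j = 1}^d a_j\Big) \times \Big(\sum_{j = 1}^d a_j\Big), \qquad B = \sum_{j = 1}^d a_j \times a_j.
\end{equation}

\subsection{\texorpdfstring{\!\!}{}} \label{defq} Now let $X = C$ be smooth. Let $J$ be its Jacobian, $\theta$ the class of a symmetric theta divisor, and $\mathscr{P}$ the Poincar\'e bundle on $J \times J$. Define $\iota \colon C \to J$ by $\iota(x) = \mathscr{O}_C(x - x_0)$, and $\phi \colon C \times C \to J$ by $\phi(x, y) = \iota(x) + \iota(y)$. The Fourier transform on $\CH(J)$ is $\mathscr{F}(\alpha) = \pr_{2, *}\big(\pr_1^*\alpha \cdot {\rm ch}(\mathscr{P})\big)$.

Polishchuk's class $q_i \in \CH^i(J)$ is the codimension $i$ part of $\mathscr{F}\big(\theta \cdot [\iota(C)]\big)$. In \cite{Pol07} and \cite{Yin13} it is written $\mathscr{F}(\theta \cdot [C]_{(i)})$, where the $[C]_{(i)}$ are the Beauville components of $[\iota(C)]$. The two descriptions agree, because $\mathscr{F}(\theta \cdot [C]_{(i)})$ has pure codimension $i$ (\cite{Bea86}).

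We use three classical facts. For a point $z \in J$, put $P_z := c_1(\mathscr{P}|_{\{z\} \times J})$.
\begin{itemize}
\item[(a)] Riemann's formula: $\iota^*\theta = \frac{1}{2}K + [x_0]$ (see \cite{Pol07}, (1.1)).
\item[(b)] Autoduality: $\iota^*P_{\iota(x)} = \varepsilon\big([x] - [x_0]\big)$, where the sign $\varepsilon$ depends only on how $J$ is identified with its dual (\cite{Mil86}, \S 6).
\item[(c)] The pull-back of $P_z$ under the addition map $J \times J \to J$ is $\pr_1^*P_z + \pr_2^*P_z$ (\cite{Mum70}, \S 8).
\end{itemize}

\subsection{\it Proposition} \label{pullback} --- {\it The pull-backs of $q_1^2$ and $q_2$ under $\phi$ are $\frac{1}{2}A$ and $\frac{1}{2}B$.}

\begin{proof}
After a field extension we may write $K = \sum_{j = 1}^d [x_j]$. Put $P_j := P_{\iota(x_j)}$. By (a), we have $\theta \cdot [\iota(C)] = [0] + \frac{1}{2}\sum [\iota(x_j)]$. Since $\mathscr{F}([z]) = \exp(P_z)$ and $P_0 = 0$, it follows that
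\begin{equation*}
q_1 = \frac{1}{2}\sum P_j, \qquad q_2 = \frac{1}{4}\sum P_j^2.
\end{equation*}
By (b) and (c), $\phi^*P_j = \varepsilon(\pr_1^*a_j + \pr_2^*a_j)$. Any divisor class $a$ on $C$ satisfies $(\pr_1^*a + \pr_2^*a)^2 = 2\,a \times a$. Apply this to $a = \sum a_j$ and to each $a = a_j$, and compare with (\ref{sums}).
\end{proof}

\medskip
\section{\bf Specialization to a chain of elliptic curves}
\medskip

\subsection{\texorpdfstring{\!\!}{}} \label{spec} Let $R$ be a discrete valuation ring with fraction field $L$ and residue field $\kappa$, and let $\mathscr{Y}$ be a flat projective $R$-scheme. Taking the closed fiber of the closure of a subvariety defines a homomorphism
\begin{equation*}
{\rm sp} \colon \CH_i(\mathscr{Y}_L) \to \CH_i(\mathscr{Y}_{\kappa})
\end{equation*}
(\cite{Ful98}, 20.3). It sends a rational point to its reduction and $[\mathscr{Y}_L]$ to $[\mathscr{Y}_{\kappa}]$, and it commutes with first Chern classes of line bundles on $\mathscr{Y}$. Neither $\mathscr{Y}$ nor $\mathscr{Y}_{\kappa}$ has to be regular.

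\subsection{\texorpdfstring{\!\!}{}} Fix two non-isogenous elliptic curves $E$ and $E'$ over $k$. In positive characteristic an ordinary and a supersingular curve will do. In characteristic $0$ take $y^2 = x^3 - x$ and $y^2 = x^3 - 1$, which have complex multiplication by different fields. Every morphism $E \to E'$ is then constant. Let $S := E \times E'$ and $F := k(S)$, and let $(u, v) \in E(F) \times E'(F)$ be the generic point of $S$.

\subsection{\it Lemma} \label{tau} --- {\it The class $\tau := \big([u] - [0]\big) \times \big([v] - [0]\big) \in \CH_0(S_F)$ is non-zero.}

\begin{proof}
Consider the divisor class $\delta := [\Delta_E] - [E \times \{0\}]$ on $E \times E$. It has degree $0$ on the fibers of the first projection. The curves $\Delta_E$ and $E \times \{0\}$ have self-intersection $0$ and meet transversally in one point, so $\deg(\delta^2) = -2$. Define $\delta'$ on $E' \times E'$ in the same way, and view $\Gamma := \delta \times \delta'$ as a class in $\CH^2(S \times S)$. Then
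\begin{equation*}
\deg(\Gamma^2) = 4,
\end{equation*}
and $\Gamma$ restricts to $\tau$ on the generic fiber of $\pr_1 \colon S \times S \to S$.

Assume that $\tau = 0$. Then $\Gamma$ vanishes over a dense open subset of $S$. By the localization sequence, $\Gamma$ is a linear combination of irreducible surfaces $V \subset S \times S$ with $\pr_1(V) \neq S$. We reach a contradiction by showing that $\deg(\Gamma \cdot [V]) = 0$ for every such $V$.

Let $D$ be the normalization of an irreducible curve in $S$ containing $\pr_1(V)$. The image of the finite map $f \colon D \times E \times E' \to S \times S$ contains $V$, so there is a divisor $N$ on $D \times E \times E'$ such that $f_*N$ is a positive multiple of $[V]$. It is enough to prove that $\deg(N \cdot f^*\Gamma) = 0$. Let $p$ and $p'$ be the projections of $D \times E \times E'$ to $D \times E$ and $D \times E'$. We have
\begin{equation*}
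f^*\Gamma = p^*Q \cdot p'^*Q',
\end{equation*}
where $Q$ and $Q'$ are the pull-backs of $\delta$ and $\delta'$ to $D \times E$ and $D \times E'$. Both have degree $0$ on the fibers over $D$.

Restricting $\mathscr{O}(N)$ to the fibers of $p$ gives a morphism $D \times E \to {\rm Pic}^n(E') \simeq E'$ for some $n$. It is constant on each curve $\{t\} \times E$. Hence, if $M'$ denotes the restriction of the class $N$ to $D \times \{0\} \times E'$, then $N - p'^*M'$ is trivial on every fiber of $p$. By the seesaw theorem (\cite{Mum70}, \S 5), $N = p^*M + p'^*M'$ for some divisor class $M$ on $D \times E$. Therefore
\begin{equation*}
N \cdot f^*\Gamma = p^*(M \cdot Q) \cdot p'^*Q' + p^*Q \cdot p'^*(M' \cdot Q').
\end{equation*}
As $M \cdot Q$ is a $0$-cycle, $p^*(M \cdot Q)$ is a combination of fibers of $p$, and $p'^*Q'$ has degree $0$ on each of them. So the first term has degree $0$. Exchanging $p$ and $p'$ shows the same for the second.
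\end{proof}

\subsection{\it Theorem} \label{mainthm} --- {\it For the generic pointed curve of genus $g \geq 4$, the classes $A$ and $B$ are linearly independent. Consequently $q_1^2$ and $q_2$ are linearly independent, and $Z \neq 0$.}

\medskip
The second sentence follows from the first by Proposition~\ref{pullback} and (\ref{ZAB}). As $Z$ does not involve $x_0$, it is then non-zero for the generic unpointed curve as well. We prove the first sentence for one singular curve, and then pass to the generic curve.

\subsection{\it The test curve} --- Let $g \geq 4$. Over $F$, take
\begin{equation*}
E_1 = E_2 := E_F, \quad E_3 = \dots = E_g := E'_F, \qquad t_1 = t_2 := u, \quad t_3 = \dots = t_{g - 1} := v.
\end{equation*}
For $1 \leq m \leq g - 1$, glue $t_m \in E_m$ to $0 \in E_{m + 1}$ to form a node $n_m$, and mark the point $x_0 := 0 \in E_1$. Since $t_m \neq 0$, the result is a stable pointed curve $(X, x_0)$ of genus $g$:
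\begin{equation*}
X = E_1 \cup_{n_1} E_2 \cup_{n_2} E_3 \cup_{n_3} \dots \cup_{n_{g - 1}} E_g.
\end{equation*}
Because $\omega_{E_i}$ is trivial, the restriction of $\omega_X$ to $E_i$ is the line bundle of the nodes lying on $E_i$. Each node lies on two components, so
\begin{equation} \label{nodes}
K = 2[n_1] + \dots + 2[n_{g - 1}] \in \CH_0(X).
\end{equation}

\subsection{\it Proposition} \label{chain} --- {\it The classes $A$ and $B$ of $(X, x_0)$ are linearly independent over every extension $\Omega$ of $F$.}

\begin{proof}
For $i = 1, 2, 3$, let $\rho_i \colon X \to E_i$ be the identity on $E_i$, contract the earlier components to $0$, and contract the later ones to $t_i$. Then
\begin{equation*}
\rho_{i, *}\big([n_m] - [x_0]\big) = \begin{cases} [t_i] - [0] & \textrm{if } m \geq i, \\ 0 & \textrm{if } m < i, \end{cases}
\end{equation*}
and the first case occurs for exactly $g - i$ nodes. For $i = 1, 2$ we have $E_i \times E_3 = S_F$ and $(t_i, t_3) = (u, v)$. So (\ref{sums}) and (\ref{nodes}) give
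\begin{equation*}
(\rho_i \times \rho_3)_*A = 4(g - i)(g - 3)\,\tau, \qquad (\rho_i \times \rho_3)_*B = 2(g - 3)\,\tau \qquad (i = 1, 2).
\end{equation*}
Suppose that $rA + sB = 0$ over $\Omega$, with $r, s \in \mathbb{Q}$. We have $g - 3 \neq 0$, and $\tau_{\Omega} \neq 0$ by Lemma~\ref{tau}. Hence $2(g - 1)r + s = 0$ and $2(g - 2)r + s = 0$, which forces $r = s = 0$.
\end{proof}

\subsection{\it End of proof} --- Choose an irreducible \'etale chart $U \to \overline{\mathscr{M}}_{g, 1}$ with a point $b \in U$ lying over the moduli point of $(X, x_0)$. Let $(C, x_0)$ be the generic fiber of the family over $U$. Let $L$ be a finite extension of $k(U)$ over which $K = [x_1] + \dots + [x_d]$ with all $x_j \in C(L)$.

The noetherian local domain $\mathscr{O}_{U, b}$ is not a field, since $X$ is singular. It is therefore dominated by a discrete valuation ring $R$ with fraction field $L$ (\cite{EGA2}, 7.1.7). Pulling back the family gives a stable pointed curve $\mathscr{C}$ over $R$ with generic fiber $C_L$. Its closed fiber $(C_0, \bar{x}_0)$ becomes isomorphic to $(X, x_0)$ over a field $\Omega$ containing both $F$ and the residue field of $R$.

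Write $\bar{x}_j$ for the reduction of $x_j$. Section~\ref{spec}, applied to $\mathscr{C}$ and the line bundle $\omega_{\mathscr{C}/R}$, gives
\begin{equation*}
c_1(\omega_{C_0}) \cap [C_0] = {\rm sp}(K) = [\bar{x}_1] + \dots + [\bar{x}_d].
\end{equation*}
On $\mathscr{C} \times_R \mathscr{C}$, the point $(x_i, x_j)$ reduces to $(\bar{x}_i, \bar{x}_j)$. By (\ref{sums}), the classes $A$ and $B$ of $(C_L, x_0)$ thus specialize to the classes $A$ and $B$ of $(C_0, \bar{x}_0)$. A non-trivial linear relation between the former would yield one on $X_{\Omega} \times X_{\Omega}$, which Proposition~\ref{chain} excludes. \qed

\subsection{\it Corollary} --- {\it If $k$ is uncountable, the conclusions of Theorem~\ref{mainthm} hold for a very general pointed curve of genus $g \geq 4$ over $k$.}

\begin{proof}
Let $k_0 \subset k$ be the algebraic closure of the prime field. Only countably many proper closed subsets of the moduli space are defined over $k_0$. A pointed curve lying in none of them is obtained by field extension from the generic pointed curve over $k_0$. Theorem~\ref{mainthm} applies to the latter, and field extension is injective on $\CH^2$.
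\end{proof}

\end{document}
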